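\documentclass[11pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\TT}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\Xhat}{\widehat X}
\newcommand{\Zhat}{\widehat Z}
\newcommand{\Uhat}{\widehat U}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hilb}{Hilb}

\title{Equivariant smoothing of terminal Fano threefolds}
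\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask whether a terminal Fano threefold with an action of a finite group has an equivariant $\QQ$-smoothing as soon as each of its singular points has one. For the trivial group this is a conjecture of Alt{\i}nok, Brown and Reid. We show that in general the answer is no, and that exactly one kind of singularity is responsible: an $A_2$ point whose stabilizer acts by a sign on the kernel of the Hessian. If all singular points are equivariantly $\QQ$-smoothable, the threefold deforms equivariantly to one with only quotient singularities and such odd cusps. An action of the binary tetrahedral group shows that odd cusps cannot always be removed. As a consequence, the answer is yes for Gorenstein threefolds and groups of odd order. The main tool is a lifting theorem for the linear terms of local deformations.
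\end{abstract}

\maketitle

\section{Introduction}

This paper is about smoothing a singular Fano threefold together with a finite group of its automorphisms. Terminal Fano threefolds with a group action are among the end products of the equivariant minimal model program, and so they are central to the study of finite subgroups of the Cremona group \cite{Pro21}. When there is no group, their smoothings are well studied \cite{Fri86}, \cite{Nam97}, \cite{Min99}, \cite{San16}, \cite{San17}. A group can prevent a smoothing for a local reason. For instance, a node cannot be smoothed if its stabilizer multiplies its equation by a nontrivial character. We determine where obstructions of a global nature can occur, and we show that they do occur there.

\begin{definition}
A \emph{Fano threefold} is a complex projective threefold $Y$ with terminal singularities and $-K_Y$ ample. Let a finite group $G$ act on $Y$. A \emph{$G$-deformation} of $Y$ is a flat proper family $\mathcal Y\to\Delta$ over a disk, with a fiberwise action of $G$ and an equivariant isomorphism $\mathcal Y_0\cong Y$. It is an \emph{equivariant $\QQ$-smoothing} if the other fibers have only cyclic quotient singularities. For Gorenstein $Y$ this means that they are smooth.
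\end{definition}

A singular germ $(Y,x)$ is the quotient of its index one cover $(X_x,0)$ by a cyclic group $\mu_r$. The cover is smooth if $x$ is a quotient singularity, and otherwise it is an isolated hypersurface singularity. The lifts to $X_x$ of the elements of the stabilizer $G_x$ form a finite group $\Gamma_x$. When $X_x$ is singular, $\Gamma_x$ acts on a suitable equation of $X_x$ by a character $\chi_x$.

\begin{definition}\label{def:odd}
The point $x$ is \emph{locally smoothable} if $X_x$ has a $\Gamma_x$-equivariant smoothing. It is an \emph{odd cusp} if $X_x$ is the $A_2$ singularity
\[
x_1^2+x_2^2+x_3^2+z^3=0
\]
and $\Gamma_x$ acts on the kernel of the Hessian through a character of order exactly two.
\end{definition}

An equivariant $\QQ$-smoothing of $Y$ can exist only if all singular points are locally smoothable. The problem is whether the converse holds.

\begin{question}\label{q:main}
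Suppose every singular point of $Y$ is locally smoothable. Does $Y$ have an equivariant $\QQ$-smoothing?
\end{question}

If $\chi_x$ is trivial, one smooths $X_x$ by adding a constant to its equation, and the known methods produce global deformations that do so. If $\chi_x$ is nontrivial, the constant term is forbidden and the smoothing has to come from a linear term. The question therefore turns on whether linear terms can be prescribed at all points of an orbit at once.

\subsection{Statement of main results}
Our first result reduces Question \ref{q:main} to odd cusps.

\begin{theorem}\label{thm:main}\textup{(Section \ref{sec:smoothing})}
Let a finite group $G$ act on a Fano threefold $Y$. Then $Y$ has a $G$-deformation whose general fiber $Y'$ is a Fano threefold with the following properties.
\begin{enumerate}
\item Every locally smoothable singular point of $Y'$ is a quotient singularity or an odd cusp.
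\item If all singular points of $Y$ are locally smoothable, then $Y'$ has only quotient singularities and odd cusps.
\end{enumerate}
\end{theorem}

Odd cusps are locally smoothable, by adding a multiple of $z$ to the equation. The next result shows that they can nevertheless be globally obstructed, so that Question \ref{q:main} has a negative answer. Let $T\subset\mathrm{SL}_2(\CC)$ be the binary tetrahedral group, and let
\[
\varphi(s,t)=st(s^4-t^4)
\]
be its invariant of degree six.

\begin{theorem}\label{thm:counter}\textup{(Section \ref{sec:ex1})}
Let
\[
Y=\{uw^2+vy^3+(u+v)\varphi(s,t)=0\}\subset\PP^1_{u,v}\times\PP(1,1,2,3)_{s,t,y,w},
\]
with $T$ acting on $(s,t)$. Then $Y$ is a Fano threefold whose singularities are two quotient points and six odd cusps. All of them are locally smoothable, but $Y$ has no equivariant $\QQ$-smoothing.
\end{theorem}

Odd cusps cannot be omitted from Theorem \ref{thm:main}(1) in the Gorenstein case either.

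\begin{theorem}\label{thm:gor}\textup{(Section \ref{sec:ex2})}
There is a Gorenstein Fano threefold of degree two with an action of $T\times T$ and an orbit of $36$ odd cusps that persists in every small equivariant deformation.
\end{theorem}

Theorem \ref{thm:main} follows from a statement in which $G$ does not appear. Write $\TT^1_Y$ and $T^1_{X_x}$ for the spaces of first order deformations, and $\m$ for the maximal ideal of $X_x$. Set
\[
Q_x=\begin{cases}
T^1_{X_x}/\m T^1_{X_x}&\text{if $X_x$ is of type $A_2$},\\
T^1_{X_x}/\m^2T^1_{X_x}&\text{otherwise}.
\end{cases}
\]

\begin{theorem}\label{thm:lift}\textup{(Section \ref{sec:global})}
For every Fano threefold $Y$, the natural map
\[
\TT^1_Y\longrightarrow\bigoplus_{x\in\mathrm{Sing}(Y)}Q_x^{\mu_{r}}
\]
is surjective, where $r=r(x)$ is the index of $x$.
\end{theorem}

\subsection{Related work}
Friedman \cite{Fri86} studied smoothings of threefolds with nodes. For arbitrary Gorenstein terminal singularities, the basic result is due to Namikawa.

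\begin{theorem}[\cite{Nam97}]\label{thm:namikawa}
Every Gorenstein Fano threefold has a smoothing.
\end{theorem}

The same paper shows by an example that local deformations of such a threefold need not all extend to global ones. Every terminal threefold germ has a $\QQ$-smoothing, and Alt{\i}nok, Brown and Reid \cite{ABR02} conjectured that every Fano threefold has one too. This is Question \ref{q:main} for the trivial group. After work of Minagawa \cite{Min99}, Sano proved the following.

\begin{theorem}[\cite{San16}, \cite{San17}]\label{thm:sano}
Let $Y$ be a Fano threefold.
\begin{enumerate}
\item The deformations of $Y$ are unobstructed.
\item $Y$ deforms to a Fano threefold with only quotient singularities and points of type $A_{1,2}/4$, that is, points of type $cAx/4$ whose index one cover is an $A_2$ singularity.
\end{enumerate}
\end{theorem}

We use part (1) of this theorem. Our method belongs to the same line of work. The idea of mapping local deformations to local cohomology on a resolution goes back to Namikawa--Steenbrink \cite{NS95}, and Friedman--Laza \cite{FL25} developed it in all dimensions. We obtain surjectivity onto this local cohomology from the vanishing theorem for Du Bois complexes, as Tenie does in \cite[\S3]{Ten26}. We treat non-Gorenstein points with the cyclic cover used by Sano, who also studies the local map through weighted blow-ups \cite{San17}. For weighted homogeneous singularities the local map is described in \cite[\S3]{FL25}. Proposition \ref{prop:weights} below gives one inclusion of such a description for every isolated threefold hypersurface singularity and every choice of weights.

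\subsection{Consequences and comparison with earlier results}
At an odd cusp the character $\chi_x$ has order two. This gives a positive answer to Question \ref{q:main} in many cases.

\begin{corollary}\label{cor:odd}
Suppose that $\chi_x$ has odd order at every non-quotient singular point of $Y$. Then $Y$ has an equivariant $\QQ$-smoothing if and only if all of its singular points are locally smoothable. The hypothesis holds if $G$ has odd order and $Y$ has no point of type $cAx/4$, in particular if $G$ has odd order and $Y$ is Gorenstein.
\end{corollary}

When all $\chi_x$ are trivial, the corollary can also be obtained by averaging in the arguments of Namikawa and Sano. A case that needs linear terms is the germ $x_1^2+x_2^2+x_3^2+z^4=0$ with $\mu_3$ acting with weights $(2,2,2,1)$.

For the trivial group, the odd cusps are exactly the $A_{1,2}/4$ points. Thus Theorem \ref{thm:main} contains Theorems \ref{thm:namikawa} and \ref{thm:sano}(2). Theorem \ref{thm:counter} shows that, once a group acts, the exception in Sano's theorem reflects an actual obstruction. To our knowledge it is the first counterexample to the equivariant form of the Alt{\i}nok--Brown--Reid conjecture.

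We do not settle that conjecture for the trivial group. We also do not know whether Question \ref{q:main} has a Gorenstein counterexample, since the threefold in Theorem \ref{thm:gor} has an additional node that is not locally smoothable.

\section{Preliminaries}

\subsection{A vanishing theorem}
Let $Z$ be a variety and $\Sigma\subset Z$ a finite set containing its singular locus. Let $\pi\colon\Zhat\to Z$ be a resolution that is an isomorphism over $Z\setminus\Sigma$, and such that $E=\pi^{-1}(\Sigma)_{\mathrm{red}}$ is a simple normal crossing divisor. For $p>0$, the complex $\mathbf R\pi_*\Omega^p_{\Zhat}(\log E)(-E)$ is the $p$-th Du Bois complex of $Z$. In particular it does not depend on $\pi$.

\begin{theorem}[\cite{Ste85}, \cite{GNPP88}]\label{thm:vanishing}
If $Z$ is projective and $L$ is an ample line bundle on $Z$, then
\[
H^q\bigl(\Zhat,\Omega^p_{\Zhat}(\log E)(-E)\otimes\pi^*L\bigr)=0\qquad\text{for }p+q>\dim Z.
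\]
\end{theorem}

\subsection{Terminal singularities}\label{sec:terminal}
We use the following standard facts; see \cite{Mor85}, \cite{Rei87} and \cite{San16}. A terminal threefold germ is $(Y,x)=(X,0)/\mu_r$, where $X$ is smooth or an isolated hypersurface singularity and $\mu_r$ acts freely away from $0$. The equation of $X$ can be chosen $\mu_r$-invariant unless $x$ is of type $cAx/4$. The punctured germ of $X$ is simply connected, so automorphisms of $(Y,x)$ lift to $X$.

Every deformation of $(Y,x)$ is $\QQ$-Gorenstein and has terminal fibers, and its index one cover is a deformation of $X$. Hence $G_x$-equivariant deformations of $(Y,x)$ correspond to $\Gamma_x$-equivariant deformations of $X$.

All these germs have depth three. By \cite{Sch71}, if $U$ is the punctured germ of $X$ and $V$ is the smooth locus of $Y$, then restriction gives compatible isomorphisms
\begin{equation}\label{eq:schless}
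T^1_X\cong H^1(U,T_U),\qquad T^1_{Y,x}\cong (T^1_X)^{\mu_r},\qquad \TT^1_Y\cong H^1(V,T_V).
\end{equation}

\subsection{Local equivariant deformations}\label{sec:localdef}
Let a finite group $\Gamma$ act on an isolated threefold hypersurface singularity $(X,0)$. We embed $X=\{f=0\}$ in its tangent space $\CC^4$, so that $\Gamma$ acts linearly and $f$ is semi-invariant with character $\chi$. Let $\OO$ be the local ring of $\CC^4$ at the origin, and put
\[
J=(f,f_1,\dots,f_4),\qquad f_i=\partial f/\partial x_i.
\]
Then $T^1_X=\OO/J$, and the invariants in $T^1_X$ are the classes of the semi-invariant functions with character $\chi$.

Choose such functions $g_1,\dots,g_k$ whose classes form a basis of $(T^1_X)^\Gamma$. Then every $\Gamma$-equivariant deformation of $X$ is induced from
\begin{equation}\label{eq:versal}
\{f+t_1g_1+\dots+t_kg_k=0\}\longrightarrow(\CC^k,0);
\end{equation}
see \cite{Rim80} and \cite[\S2]{Slo80}.

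\begin{lemma}\label{lem:local}
Suppose that $X$ has a $\Gamma$-equivariant smoothing.
\begin{enumerate}
\item We have $(T^1_X/\m^2T^1_X)^\Gamma\neq0$.
\item Let $x'$ be a singular point of a nearby fiber of a $\Gamma$-equivariant deformation of $X$, and let $\Gamma'\subset\Gamma$ be its stabilizer. Then the germ at $x'$ has a $\Gamma'$-equivariant smoothing.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise all invariants of $T^1_X$ lie in $\m^2T^1_X$. By averaging we may then take every $g_i$ in $\m^2$. All fibers of \eqref{eq:versal} are then singular at the origin, a contradiction.

(2) The discriminant of \eqref{eq:versal} is a proper analytic subset of the smooth germ $(\CC^k,0)$. A general line through the parameter of the given fiber is therefore not contained in it. The family over this line is the required smoothing.
\end{proof}

In any $\Gamma$-equivariant deformation, the nearby fibers are defined by equations with character $\chi$. So the character attached to a singular point $x'$ of such a fiber is the restriction of $\chi$ to its stabilizer.

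\begin{lemma}\label{lem:cusp}
Suppose that $X$ is of type $A_2$. Then the following are equivalent.
\begin{enumerate}
\item $X$ has a $\Gamma$-equivariant smoothing and $\chi\ne1$.
\item $\Gamma$ acts on the kernel of the Hessian through a character of order two.
\end{enumerate}
In this case $\chi$ has order two.
\end{lemma}

\begin{proof}
By the equivariant splitting lemma we may write $f=q(x_1,x_2,x_3)+z^3$, where $q$ is a nondegenerate quadratic form and $z$ is semi-invariant, say with character $\psi$. Then $\chi=\psi^3$, and $1,z$ is a basis of $T^1_X$. Under (1), the class of $1$ is not invariant, so the class of $z$ must be. This gives $\psi=\psi^3\neq1$, so $\psi$ has order two. Under (2) we have $\chi=\psi\neq1$, and $f+\varepsilon z$ is an equivariant smoothing.
\end{proof}

\subsection{Global equivariant deformations}
Let $G$ act on a Fano threefold $Y$. Embed $Y$ equivariantly in a projective space $\PP$ by $|-mK_Y|$, with $m$ sufficiently divisible. Let $S$ be a small analytic neighborhood of $[Y]$ in the fixed locus $\Hilb(\PP)^G$, and write $Y_s$ for the fiber over $s\in S$. Each $Y_s$ is a Fano threefold with a $G$-action.

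\begin{lemma}\label{lem:hilb}
The space $S$ is smooth, and the Kodaira--Spencer map $T_sS\to(\TT^1_{Y_s})^G$ is surjective for every $s\in S$. If $(\TT^1_Y)^G=0$, then the nearby fibers of every $G$-deformation of $Y$ are equivariantly isomorphic to $Y$.
\end{lemma}

\begin{proof}
Kawamata--Viehweg vanishing and the Euler sequence give $H^1(Y_s,T_\PP|_{Y_s})=0$. So the forgetful map from the Hilbert scheme to the deformation space of $Y_s$ is smooth. By Theorem \ref{thm:sano}(1) the Hilbert scheme is smooth at $[Y_s]$, and hence so is the fixed locus of $G$. Taking invariants in the surjection $H^0(N_{Y_s/\PP})\to\TT^1_{Y_s}$ proves the first assertion.

The kernel of $H^0(N_{Y/\PP})\to\TT^1_Y$ is the image of $H^0(T_\PP|_Y)$. Since $Y$ is linearly normal and $H^1(\OO_Y)=0$, the latter space is a quotient of $\mathfrak{gl}(H^0(-mK_Y))$. Thus, if $(\TT^1_Y)^G=0$, the orbit of $[Y]$ under the centralizer of $G$ is open in $S$. Finally, after shrinking the disk, every $G$-deformation is induced from $S$, because the direct image of $\OO(-mK_{\mathcal Y/\Delta})$ is an equivariantly trivial vector bundle.
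\end{proof}

\section{Lifting linear terms}

\subsection{The local estimate}
Let $(X,0)$ be an isolated threefold hypersurface singularity with punctured germ $U$. Let $\Xhat\to X$ be a resolution as above, with exceptional divisor $E$. A generator of $\omega_X$ identifies $T_U$ with $\Omega^2_U$, so that $T^1_X\cong H^1(U,\Omega^2_U)$. Define
\[
N_X=\operatorname{Im}\Bigl(H^1\bigl(\Xhat,\Omega^2_{\Xhat}(\log E)(-E)\bigr)\to H^1(U,\Omega^2_U)\Bigr)\subset T^1_X.
\]
This is a submodule of $T^1_X$. It does not depend on the resolution, and it can be computed on either the algebraic or the analytic germ. The vanishing theorem will lift local deformations modulo $N_X$, so we need an upper bound for this submodule.

Fix positive integer weights $w_1,\dots,w_4$ for the coordinates. Put $|w|=\sum w_i$, and let $w(\beta)=\sum w_i\beta_i$ be the weight of a Laurent monomial $x^\beta$.

\begin{proposition}\label{prop:weights}
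Suppose that $X$ is defined by a polynomial $f$ all of whose monomials have weight at least $d$. Let $\mathfrak a\subset\OO$ be the ideal generated by the monomials of weight greater than $2d-|w|$. Then
\[
N_X\subset(\mathfrak a+J)/J.
\]
\end{proposition}

\begin{proof}
We take $\OO$ to be the algebraic local ring and $X=\Spec\OO/(f)$. The plan is to construct classes in $H^1(U,\Omega^1_U)$ that extend to $\Xhat$ with logarithmic poles, and then to multiply them with the elements of $N_X$.

\emph{Step 1: the classes.} Consider the \v Cech complex of the structure sheaf of $\CC^4\setminus\{0\}$ for the cover by the sets $\{x_i\neq0\}$, with differential $\delta$. It has no cohomology in degrees $1$ and $2$. Its cohomology $\mathbf H$ in degree $3$ has as a basis the monomials $x^{-\alpha}$ with all $\alpha_i\geq1$, and $\mathbf H$ is the injective hull of the residue field of $\OO$.

Say that a cochain has weight at least $k$ if all of its monomials do. The complex is graded by monomials. So a coboundary of weight at least $k$ is the coboundary of a cochain of weight at least $k$.

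Let $\xi=\sum\xi_\alpha x^{-\alpha}\in\mathbf H$ be annihilated by $\mathfrak a+J$. If $\xi_\alpha\neq0$, then $x^{\alpha-(1,1,1,1)}$ does not annihilate $\xi$. This monomial is therefore not in $\mathfrak a$, which means that $w(\alpha)\leq2d$. Thus $\xi$, viewed as a $3$-cochain, has weight at least $-2d$. Since $J$ annihilates its class, there are $2$-cochains $b$ and $e_i$ with
\[
f\xi=\delta b,\qquad f_i\xi=\delta e_i,
\]
where $b$ has weight at least $-d$ and $e_i$ has weight at least $-d-w_i$. Then $f_ib-fe_i$ is a $2$-cocycle of weight at least $-w_i$. Hence
\[
f_ib-fe_i=\delta c_i
\]
for a $1$-cochain $c_i$ of weight at least $-w_i$.

Put $c=\sum c_i\,dx_i$. We have $\delta c\equiv b\,df$ modulo $f$, so $c$ restricts to a $1$-cocycle of $\Omega^1_U$ for the cover by the sets $U_i=U\cap\{x_i\neq0\}$. Let
\[
\partial\colon H^1(U,\Omega^1_U)\to H^2(U,\OO_U),\qquad \partial'\colon H^2(U,\OO_U)\to\mathbf H
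\]
be the connecting maps of the conormal sequence and of multiplication by $f$. Both are $\OO$-linear, and by construction
\begin{equation}\label{eq:connecting}
\partial[c]=[b],\qquad\partial'[b]=\xi.
\end{equation}

\emph{Step 2: logarithmic extension.} Let $\ell$ be a common multiple of the $w_i$. Choose $\Xhat$ so that the ideal $\mathfrak b=(x_1^{\ell/w_1},\dots,x_4^{\ell/w_4})$ becomes invertible on it. Let $\Uhat_i\subset\Xhat$ be the open set where $x_i^{\ell/w_i}$ generates $\mathfrak b\OO_{\Xhat}$. These sets cover $\Xhat$, and $\Uhat_i\setminus E=U_i$.

The component $c_{jk}$ of $c$ is regular on $U_j\cap U_k$. It is a linear combination of forms
\[
x^\beta\,\frac{dx_i}{x_i},\qquad w(\beta)\geq0,\quad\beta_l\geq0\text{ for }l\neq j,k.
\]
Let $\nu$ be the order of vanishing along a component of $E$ that meets $\Uhat_j\cap\Uhat_k$, and put $\lambda=\nu(\mathfrak b)/\ell>0$. Then $\nu(x_l)\geq\lambda w_l$ for all $l$, with equality for $l=j,k$. It follows that $\nu(x^\beta)\geq\lambda w(\beta)\geq0$, so $c_{jk}$ has at worst a logarithmic pole along this component.

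Since $\Omega^1_{\Xhat}(\log E)$ is locally free, $c_{jk}$ extends to a section of it over $\Uhat_j\cap\Uhat_k$, and the extensions still form a cocycle. Thus $[c]$ comes from $H^1(\Xhat,\Omega^1_{\Xhat}(\log E))$.

\emph{Step 3: the product.} The element $1\in\OO/J=\Ext^1(\Omega^1_X,\OO_X)$ is the class $\kappa$ of the conormal sequence. Cup product with its restriction to $U$ is $\pm\partial$.

Let $g\in\OO$ represent an element of $N_X$. Under $T_U\cong\Omega^2_U$, contraction with a $1$-form becomes the wedge product. By Step 2, the class $g\kappa\cup[c]\in H^2(U,\OO_U)\cong H^2(U,\omega_U)$ is therefore the restriction of a class in
\[
H^2\bigl(\Xhat,\Omega^3_{\Xhat}(\log E)(-E)\bigr)=H^2(\Xhat,\omega_{\Xhat}).
\]
This group is zero by Grauert--Riemenschneider vanishing. So $g\,\partial[c]=0$, and \eqref{eq:connecting} gives $g\xi=0$.

We have shown that $g$ annihilates every element of $\mathbf H$ that is annihilated by $\mathfrak a+J$. By Matlis duality, $g\in\mathfrak a+J$.
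\end{proof}

\begin{corollary}\label{cor:linear}
For every isolated threefold hypersurface singularity $X$ we have $N_X\subset\m T^1_X$. If $X$ is not of type $A_2$, then $N_X\subset\m^2T^1_X$.
\end{corollary}

\begin{proof}
By the splitting lemma and finite determinacy, we may assume that
\[
f=x_1^2+\dots+x_\rho^2+h(x_{\rho+1},\dots,x_4),
\]
where $0\leq\rho\leq4$ and $h\in\m^3$ is a polynomial. The weights $(1,1,1,1)$ with $d=2$ give $\mathfrak a=\m$. This proves the first assertion, and also the second when $\rho=4$, as then $\m T^1_X=0$.

Since $x_1,\dots,x_\rho\in J$, in the remaining cases it suffices to find weights with $\mathfrak a\subset\m^2+(x_1,\dots,x_\rho)$. This holds once $2d-|w|\geq w_i$ for all $i>\rho$.

If $\rho\leq2$, give $x_1,\dots,x_\rho$ weight $3$ and the other variables weight $2$, and take $d=6$. Then $2d-|w|=4-\rho\geq2$.

If $\rho=3$ and $X$ is not of type $A_2$, then $x_4^4$ divides $h$. Take the weights $(2,2,2,1)$ and $d=4$. Then $2d-|w|=1$.
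\end{proof}

\subsection{The global lifting}\label{sec:global}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
Choose $m$ sufficiently divisible and a smooth divisor $D\in|-mK_Y|$ that avoids the singular points. Let
\[
p\colon Z=\Spec_Y\bigoplus_{i=0}^{m-1}\OO_Y(iK_Y)\longrightarrow Y
\]
be the associated $\mu_m$-cover. Over the germ at a singular point $x$ of index $r$, it is a disjoint union of $m/r$ copies of $X_x$. It is smooth over the smooth locus $V$ of $Y$. The line bundle $p^*\omega_V^{-1}$ on $V'=p^{-1}(V)$ extends to an ample $\mu_m$-linearized line bundle $L$ on $Z$.

Take $\Sigma=Z\setminus V'$ and a resolution $\pi\colon\Zhat\to Z$ as in Theorem \ref{thm:vanishing}, and put $\mathcal G=\Omega^2_{\Zhat}(\log E)(-E)\otimes\pi^*L$. That theorem gives $H^2(\Zhat,\mathcal G)=0$. Hence the boundary map
\[
H^1(V',\Omega^2_{V'}\otimes L)\longrightarrow H^2_E(\Zhat,\mathcal G)=\bigoplus_{z\in\Sigma}H^2_{\pi^{-1}(z)}(\Zhat,\mathcal G)
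\]
is surjective.

On a punctured neighborhood of $z\in\Sigma$ the map $p$ is \'etale, so there $\Omega^2\otimes L$ is canonically the tangent sheaf. By excision, the boundary map factors through $\bigoplus_zT^1_{Z,z}$, and the kernel of $T^1_{Z,z}\to H^2_{\pi^{-1}(z)}(\Zhat,\mathcal G)$ is $N_{Z,z}$. Therefore
\[
H^1(V',\Omega^2_{V'}\otimes L)\longrightarrow\bigoplus_{z\in\Sigma}T^1_{Z,z}/N_{Z,z}
\]
is surjective. By Corollary \ref{cor:linear}, so is the $\mu_m$-equivariant map
\[
H^1(V',\Omega^2_{V'}\otimes L)\longrightarrow\bigoplus_{z\in\Sigma}Q_{p(z)}.
\]

Now take invariants. Since $(p_*\Omega^2_{V'})^{\mu_m}=\Omega^2_V$, the invariant part of the source is
\[
H^1(V,\Omega^2_V\otimes\omega_V^{-1})=H^1(V,T_V)=\TT^1_Y
\]
by \eqref{eq:schless}. The invariant part of the target is $\bigoplus_xQ_x^{\mu_r}$.
\end{proof}

\section{Equivariant smoothing of Fano threefolds}\label{sec:smoothing}

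We apply Theorem \ref{thm:lift} to a general equivariant deformation of $Y$. There the singular points persist in all directions, and this forces the invariants of $Q_x$ to vanish.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $S$ be as in Lemma \ref{lem:hilb}. For each non-quotient singular point $x$ of $Y$, the family over $S$ induces a deformation of $X_x$,
\[
\mathcal X_x=\{F_x=0\}\subset\CC^4\times S.
\]
Its reduced critical locus $C_x$ is finite over $S$. So there is a proper analytic subset of $S$, with complement $S^\circ$, such that every $C_x$ is an unramified covering over $S^\circ$, possibly empty. Since $S$ is smooth, there is a disk in $S$ centered at $[Y]$ whose other points lie in $S^\circ$. We show that $Y'=Y_s$ has the stated properties for every $s\in S^\circ$.

Let $y$ be a non-quotient singular point of $Y'$. Its index one cover $X_y$ is the germ of the fiber of some $\mathcal X_x$ at a point of $C_x$. Near that point, $C_x$ is the image of a holomorphic section over a neighborhood of $s$. Translate the coordinates so that this section is the origin. Then $F_x$ has no constant or linear term in the fiber variables, and the same is true of its derivatives along $S$. Hence the Kodaira--Spencer map
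\[
T_sS\longrightarrow T^1_{X_y}
\]
has image in $\m^2T^1_{X_y}$. In particular its composition with the projection to $Q_y$ is zero.

On the other hand, $T_sS\to(\TT^1_{Y'})^G$ is surjective by Lemma \ref{lem:hilb}. Apply Theorem \ref{thm:lift} to $Y'$, project to the summands in the orbit of $y$, and take $G$-invariants. This shows that $(\TT^1_{Y'})^G\to Q_y^{\Gamma_y}$ is surjective too. We conclude that
\[
Q_y^{\Gamma_y}=0.
\]

Suppose now that $y$ is locally smoothable. By Lemma \ref{lem:local}(1) and the definition of $Q_y$, the cover $X_y$ is of type $A_2$. In that case $Q_y^{\Gamma_y}=0$ says that $\chi_y\neq1$, so $y$ is an odd cusp by Lemma \ref{lem:cusp}. This proves (1).

If all singular points of $Y$ are locally smoothable, then so are all those of $Y'$, by Lemma \ref{lem:local}(2). Thus (2) follows from (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:odd}]
Local smoothability is necessary, by Section \ref{sec:terminal}. Conversely, assume it and take $Y'$ as in Theorem \ref{thm:main}(2). Each character $\chi_y$ of $Y'$ is a restriction of some $\chi_x$, so it has odd order. By Lemma \ref{lem:cusp}, $Y'$ has no odd cusps, and hence it has only quotient singularities. For the last assertion, note that $\chi_x$ factors through $G_x$ unless $x$ is of type $cAx/4$.
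\end{proof}

\section{Odd cusps that cannot be smoothed}

We need a few classical facts about the group $T$. Let $V_k$ be the space of binary forms of degree $k$. The ring of invariants of $T$ is generated in degrees $6$, $8$ and $12$, so
\begin{equation}\label{eq:invariants}
V_k^T=0\quad\text{for }1\leq k\leq5,\qquad V_6^T=\CC\varphi.
\end{equation}
The six zeros of $\varphi$ on $\PP^1$ are simple and form one orbit. The stabilizer of $(1:0)$ is generated by $\sigma=\mathrm{diag}(i,-i)$. Finally, $T$ has a character $\eta$ of order three, which is trivial on $\sigma$.

\subsection{A threefold with no equivariant \texorpdfstring{$\QQ$}{Q}-smoothing}\label{sec:ex1}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Put $P=\PP^1\times\PP(1,1,2,3)$, and write the equation of $Y$ as
\[
\Phi=u(w^2+\varphi)+v(y^3+\varphi).
\]

\emph{Singularities.} At a point of $P$ where all partial derivatives of $\Phi$ vanish, we have
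\[
w^2=y^3=-\varphi,\qquad uw=vy=0,\qquad(u+v)\,d\varphi=0.
\]
If $\varphi\neq0$, these equations force $u=v=0$, which is impossible. So $w=y=\varphi=0$. Then $(s,t)\neq0$, so $d\varphi\neq0$ and $u+v=0$. This gives six points, which lie in the smooth locus of $P$ and form one orbit of $T$.

In the chart $u=s=1$, with $c=1+v$, the equation is
\[
w^2+ct(1-t^4)+(c-1)y^3=0.
\]
This is an $A_2$ singularity, and the kernel of its Hessian is the $y$-axis. The generator $\sigma$ of the stabilizer acts on this chart by
\[
(c,t,y,w)\longmapsto(c,-t,-y,iw).
\]
So the six points are odd cusps. They are locally smoothable by Lemma \ref{lem:cusp}.

The singular locus of $P$ consists of the curves $\{s=t=w=0\}$ and $\{s=t=y=0\}$. The threefold $Y$ meets the first at $v=0$ and the second at $u=0$. At these points the equation eliminates $v$ and $u$ respectively, and leaves quotient singularities of types $\frac12(1,1,1)$ and $\frac13(1,1,2)$. Thus $Y$ is terminal. By adjunction $-K_Y=\OO_Y(1,1)$, which is ample.

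\emph{Deformations.} We show that $(\TT^1_Y)^T=0$. Regard $P$ as a smooth Deligne--Mumford stack and $Y$ as a hypersurface in it. The stack structure on $Y$ is supported at the two quotient points, so this does not change $\TT^1_Y$, by \eqref{eq:schless}. The Euler sequence of $P$ is
\[
0\to\OO^{2}\to\OO(1,0)^{2}\oplus\OO(0,1)^{2}\oplus\OO(0,2)\oplus\OO(0,3)\to T_P\to0.
\]
By the K\"unneth formula, every line bundle $\OO(a,b)$ on $P$ has $H^2=0$, and it has $H^1=0$ if $a\geq0$. Hence the middle term has no $H^1$ on $Y$. As $H^2(\OO_Y)=0$, we get $H^1(T_P|_Y)=0$. Together with $H^1(\OO_P)=0$, this shows that the equivariant map
\[
H^0(P,\OO(1,6))\longrightarrow\TT^1_Y
\]
is surjective.

By \eqref{eq:invariants}, the invariant forms of bidegree $(1,6)$ have the basis
\[
uw^2,\quad vw^2,\quad uy^3,\quad vy^3,\quad u\varphi,\quad v\varphi.
\]
The same space is spanned by
\[
u\Phi_u,\quad v\Phi_u,\quad u\Phi_v,\quad v\Phi_v,\quad w\Phi_w=2uw^2,\quad y\Phi_y=3vy^3,
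\]
where $\Phi_u=w^2+\varphi$ and $\Phi_v=y^3+\varphi$. These forms come from vector fields on $P$, so they map to zero in $\TT^1_Y$. Therefore $(\TT^1_Y)^T=0$.

By Lemma \ref{lem:hilb}, the nearby fibers of every $T$-deformation are isomorphic to $Y$. They have six $A_2$ points, which are not quotient singularities.
\end{proof}

The invariant local deformation at the six cusps does not lift to $Y$. So the exception for $A_2$ points in Theorem \ref{thm:lift} is necessary.

\subsection{A Gorenstein example}\label{sec:ex2}
The threefold below is a cuspidal Weierstrass model over $\PP^1\times\PP^1$ with its section contracted. Such models are a known source of local deformations that do not lift; compare \cite{Nam97} and \cite{Nam02}. Our contribution is the choice of group action.

\begin{proof}[Proof of Theorem \ref{thm:gor}]
Let $G=T\times T$ act on $\CC^4=\CC^2\otimes\CC^2$, with coordinates $x_0,\dots,x_3$. Let $q$ be the invariant quadratic form, so that $\{q=0\}=\PP^1_{s,t}\times\PP^1_{u,v}$. Choose an invariant sextic $F(x)$ that restricts to $\varphi(s,t)\varphi(u,v)$ on this quadric. Put
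\[
Y=\{q(x)=0,\ w^2=y^3+F(x)\}\subset P=\PP(1,1,1,1,2,3).
\]
Let $(g_1,g_2)\in G$ fix $w$ and multiply $y$ by $\eta(g_1)$. Both equations are then invariant.

\emph{Singularities.} The threefold $Y$ avoids the singular points of $P$. It has $-K_Y=\OO_Y(1)$ and $(-K_Y)^3=2$. Its only point with $x=0$ is a node. Away from that point it is given over $\PP^1\times\PP^1$ by
\[
w^2=y^3+\varphi(s,t)\varphi(u,v).
\]
So its other singular points are the $36$ points where $w$, $y$, $\varphi(s,t)$ and $\varphi(u,v)$ all vanish. They are of type $A_2$ and form one orbit. The stabilizer of the point $t=v=0$ is generated by $(\sigma,1)$ and $(1,\sigma)$. Each of these changes the sign of the local coordinate $y/(su)^2$, so the $36$ points are odd cusps.

\emph{Deformations.} As before, the Euler sequence gives $H^1(T_P|_Y)=0$. So there is an equivariant surjection
\[
H^0(\OO_Y(2))\oplus H^0(\OO_Y(6))\longrightarrow\TT^1_Y.
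\]
Write $W_k=V_k\otimes V_k$. Then
\begin{align*}
H^0(\OO_Y(2))&=W_2\oplus\CC y,\\
H^0(\OO_Y(6))&=W_6\oplus yW_4\oplus y^2W_2\oplus\CC y^3\oplus wW_3\oplus wyW_1.
\end{align*}
By \eqref{eq:invariants}, the second factor of $G$ has no invariants in $W_k$ for $1\leq k\leq5$. Also $y$ is not invariant. So the invariants are spanned by $F$ and $y^3$ in degree six, or equivalently by $w^2$ and $y^3$. These come from the vector fields $w\partial_w$ and $y\partial_y$, and so they map to zero in $\TT^1_Y$. Hence $(\TT^1_Y)^G=0$, and the odd cusps persist by Lemma \ref{lem:hilb}.
\end{proof}

\begin{thebibliography}{GNPP88}

\bibitem[ABR02]{ABR02} S.~Alt{\i}nok, G.~Brown and M.~Reid, \emph{Fano 3-folds, K3 surfaces and graded rings}, Topology and geometry: commemorating SISTAG, Contemp. Math. \textbf{314} (2002), 25--53.

\bibitem[Fri86]{Fri86} R.~Friedman, \emph{Simultaneous resolution of threefold double points}, Math. Ann. \textbf{274} (1986), 671--689.

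\bibitem[FL25]{FL25} R.~Friedman and R.~Laza, \emph{Deformations of singular Fano and Calabi--Yau varieties}, J. Differential Geom. (2025), arXiv:2203.04823.

\bibitem[GNPP88]{GNPP88} F.~Guill\'en, V.~Navarro Aznar, P.~Pascual Gainza and F.~Puerta, \emph{Hyperr\'esolutions cubiques et descente cohomologique}, Lecture Notes in Math. \textbf{1335}, Springer, 1988.

\bibitem[Min99]{Min99} T.~Minagawa, \emph{Deformations of $\QQ$-Calabi--Yau 3-folds and $\QQ$-Fano 3-folds of Fano index 1}, J. Math. Sci. Univ. Tokyo \textbf{6} (1999), 397--414.

\bibitem[Mor85]{Mor85} S.~Mori, \emph{On 3-dimensional terminal singularities}, Nagoya Math. J. \textbf{98} (1985), 43--66.

\bibitem[Nam97]{Nam97} Y.~Namikawa, \emph{Smoothing Fano 3-folds}, J. Algebraic Geom. \textbf{6} (1997), 307--324.

\bibitem[Nam02]{Nam02} Y.~Namikawa, \emph{Stratified local moduli of Calabi--Yau threefolds}, Topology \textbf{41} (2002), 1219--1237.

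\bibitem[NS95]{NS95} Y.~Namikawa and J.~H.~M.~Steenbrink, \emph{Global smoothing of Calabi--Yau threefolds}, Invent. Math. \textbf{122} (1995), 403--419.

\bibitem[Pro21]{Pro21} Yu.~Prokhorov, \emph{Equivariant minimal model program}, Russian Math. Surveys \textbf{76} (2021), 461--542.

\bibitem[Rei87]{Rei87} M.~Reid, \emph{Young person's guide to canonical singularities}, Algebraic geometry, Bowdoin 1985, Proc. Sympos. Pure Math. \textbf{46}, Part 1 (1987), 345--414.

\bibitem[Rim80]{Rim80} D.~S.~Rim, \emph{Equivariant $G$-structure on versal deformations}, Trans. Amer. Math. Soc. \textbf{257} (1980), 217--226.

\bibitem[San16]{San16} T.~Sano, \emph{On deformations of $\QQ$-Fano 3-folds}, J. Algebraic Geom. \textbf{25} (2016), 141--176.

\bibitem[San17]{San17} T.~Sano, \emph{On deformations of $\QQ$-Fano threefolds II}, J. Reine Angew. Math. \textbf{730} (2017), 251--261.

\bibitem[Sch71]{Sch71} M.~Schlessinger, \emph{Rigidity of quotient singularities}, Invent. Math. \textbf{14} (1971), 17--26.

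\bibitem[Slo80]{Slo80} P.~Slodowy, \emph{Simple singularities and simple algebraic groups}, Lecture Notes in Math. \textbf{815}, Springer, 1980.

\bibitem[Ste85]{Ste85} J.~H.~M.~Steenbrink, \emph{Vanishing theorems on singular spaces}, Ast\'erisque \textbf{130} (1985), 330--341.

\bibitem[Ten26]{Ten26} A.~Tenie, \emph{Global smoothing of singular Fano and Calabi--Yau varieties}, arXiv:2602.07615.

\end{thebibliography}

\end{document}
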